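\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ch}{\mathbf{1}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\ep}{\epsilon}
\newcommand{\del}{\delta}
\newcommand{\sig}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\osc}{\operatorname{osc}}

\swapnumbers \theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{On uniformly convex dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
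We ask what becomes of the theorems of Rudin and of Glasner and Weiss on weakly almost periodic functions when Hilbert space is replaced by other Banach spaces. We show that the indicator function of a subset of a group is a matrix coefficient of a uniformly convex space if and only if the set is {\bf stable} in the sense of model theory. We also show that for every separable Banach space $V$ not containing $\ell_1$ there is a reflexively representable Polish monothetic group with no nontrivial bounded representation on $V$ or on any uniformly convex space. In particular there is no universal reflexively representable Polish group.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In 1959 Rudin \cite{Ru} found a weakly almost periodic function on $\Z$ outside $H(\Z)$, the uniform closure of the Fourier-Stieltjes algebra. Glasner and Weiss \cite{GW} found one which is also recurrent. They obtained it from a Polish monothetic group which is representable on a reflexive Banach space but has no nontrivial unitary representation. Now $H(\Z)$ is generated by the matrix coefficients of Hilbert spaces, and $WAP(\Z)$ consists of the matrix coefficients of reflexive spaces. Thus both theorems say that Hilbert space is too small to carry all of weak almost periodicity, and one would like to know how much larger a space is needed.

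The first candidates are the uniformly convex spaces. Weakly almost periodic, hereditarily non-sensitive and tame systems are known to correspond to reflexive, Asplund and Rosenthal spaces (see \cite{Me}, \cite{GM}). To our knowledge no such description has been given for uniformly convex spaces, even for subshifts. There is an evident necessary condition. Call a subset $E$ of a group {\em stable} if there is a bound on the length of sequences $a_1,\dots,a_n$, $b_1,\dots,b_n$ with $a_ib_j\in E \iff i\le j$. If $\ch_E$ is a matrix coefficient of a uniformly convex space then $E$ is stable. The usual interpolation method does not give the converse: Beauzamy \cite{Be} showed that an operator with the analogous property need not factor through a uniformly convex space.

Our first main result is that the converse nevertheless holds, in every group (Theorem \ref{main1} and Corollary \ref{cohen}). This is the counterpart, for uniformly convex spaces, of Cohen's idempotent theorem \cite{Co}. It determines which subshifts are representable on uniformly convex spaces (Corollary \ref{subshift}) and which sets of integers are the ``Sidon sets'' of these spaces (Corollary \ref{sidon}). It also shows that on an oligomorphic group every weakly almost periodic function is a uniform limit of uniformly convex matrix coefficients (Corollary \ref{oligo}). For Hilbert spaces this is false \cite{BIT}.

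A second question is whether the uniformly convex spaces, or perhaps one well chosen reflexive space, suffice for all recurrent weakly almost periodic functions and all reflexively representable monothetic groups. Our second main result is that they do not. Both theorems of Glasner and Weiss remain true when Hilbert space is replaced by any separable Banach space not containing $\ell_1$, together with all the spaces of nontrivial type (Theorem \ref{main2} and Corollaries \ref{group} and \ref{rec}). It follows that no reflexively representable Polish group contains all the others, and that reflexive representability is not a Borel property (Corollaries \ref{univ} and \ref{borel}).

The first proof combines a finitary form of Shelah's local rank with twisted sums of $\ell_r$-spaces, in the sense of Kalton and Peck \cite{KP}. It uses the ``good sets'' of Malliaris and Shelah \cite{MS}; a related finitary rank argument appears in learning theory \cite{GGKM}. In the second proof we borrow from Banaszczyk \cite{Ba} and from \cite{GW} the idea of dividing by a discrete subgroup and checking the double limit condition locally. The use of well-founded trees to exclude universal objects goes back to Szlenk \cite{Sz} and Bourgain \cite{Bo}.

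For the relation between stability and weak almost periodicity see Ben Yaacov \cite{BY} and Ben Yaacov and Tsankov \cite{BT}. For stable subsets of groups see Terry and Wolf \cite{TW} and Sanders \cite{Sa}.

\section{Some preliminaries from dynamics and Banach spaces}

All functions and Banach spaces are real; a complex space is regarded as a real one. A {\em representation} of a topological group $G$ on a Banach space $V$ is a strongly continuous homomorphism $\pi$ into the invertible operators with $\sup_g\|\pi(g)\|<\infty$. Its {\em coefficients} are the functions $g\mapsto\langle\pi(g)v,v^*\rangle$, where $v\in V$ and $v^*\in V^*$. If they are all constant then $\pi$ is trivial. If $G$ is abelian they are uniformly continuous.

The group $G$ is {\em reflexively-representable} if it embeds topologically in the isometry group of a reflexive space, with the strong operator topology. A compact $\Z$-system is {\em representable on $V$} if it is isomorphic to a weakly compact subset of $V$ acted upon by a surjective linear isometry of $V$.

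We fix a free ultrafilter $\Ucal$ on $\N$. The symbols $\lim_m$ and $\lim_n$ denote limits along $\Ucal$, and ``for most $m$'' means for a set of $m$ in $\Ucal$. We write $WAP(G)$ for the algebra of weakly almost periodic functions on $G$. The first part of the next proposition is Grothendieck's criterion, and the second is due to Shtern \cite{Sh} and Megrelishvili \cite{Me}. Both are recalled in \cite{GW}.

\begin{prop}\label{DLC}
\begin{enumerate}
\item A bounded continuous function $f$ on $G$ is in $WAP(G)$ iff $\lim_m\lim_n f(g_mh_n)=\lim_n\lim_m f(g_mh_n)$ for all sequences $g_m,h_n$ in $G$.
\item $G$ is reflexively-representable iff $WAP(G)$ separates points from closed sets.
\end{enumerate}
\end{prop}

Let $S$ be the shift on $\ell_\infty(\Z)$, $Sf(n)=f(n+1)$. A {\em $\Z$-algebra} is a closed shift-invariant unital subalgebra of $\ell_\infty(\Z)$. A function $f$ is {\em recurrent} if $\|S^{n_k}f-f\|_\infty\to0$ for some sequence $n_k\to\infty$. It is {\em tame} if every sequence of its shifts has a weakly Cauchy subsequence. A bounded sequence in $\ell_\infty(\Z)=C(\beta\Z)$ is weakly Cauchy iff it converges pointwise on $\beta\Z$, so sums and products of tame functions are tame. Weakly almost periodic functions are tame. By Rosenthal's theorem \cite{Ro}, a bounded sequence in a Banach space has either a weakly Cauchy subsequence or a subsequence equivalent to the basis of $\ell_1$.

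A Banach space is {\em super-reflexive} if its ultrapowers are reflexive. It is {\em B-convex} if for every $\ep>0$ there is an $n$ such that any $n$ vectors of the unit ball have a signed sum of norm at most $\ep n$. This is the same as having nontrivial type. We use the following classical facts.

\begin{thm}\label{SR}
\begin{enumerate}
\item A space $V$ is super-reflexive iff it has an equivalent uniformly convex norm. In that case $V$ is B-convex, and $V^*$ and $\ell_2(V)$ are super-reflexive \cite{BL}.
\item Let $V$ be a quasi-Banach space with a closed subspace $W$ such that $W$ and $V/W$ are isomorphic to super-reflexive Banach spaces. Then $V$ is isomorphic to a Banach space (Kalton \cite{Ka}), and this space is super-reflexive (Enflo, Lindenstrauss and Pisier \cite{ELP}).
\item A uniformly bounded group of operators on a super-reflexive space preserves an equivalent uniformly convex norm \cite[Proposition 2.3]{BFGM}.
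\end{enumerate}
\end{thm}

\section{Stability and uniformly convex representability}

\begin{defns}
Let $A$ be a set and $Y\subset\{0,1\}^A$. The elements of $A$ are called {\em coordinates}.
\begin{enumerate}
\item A {\em ladder} of length $n$ in $Y$ consists of $a_1,\dots,a_n\in A$ and $p_1,\dots,p_n\in Y$ with $p_j(a_i)=1\iff i\le j$. The family $Y$ is {\em stable} if the lengths of its ladders are bounded.
\item We write $\rk Y\ge0$ if $Y\ne\emptyset$. We write $\rk Y\ge r+1$ if for some $a\in A$ both sets $\{p\in Y:p(a)=0\}$ and $\{p\in Y:p(a)=1\}$ have rank at least $r$.
\item For a topological group $G$, $SR(G)$ is the uniformly closed algebra generated by the coefficients of its representations on uniformly convex spaces.
\end{enumerate}
\end{defns}

Thus $H(\Z)\subset SR(\Z)$, and $SR(G)\subset WAP(G)$ for every $G$. Reversing the order of the indices shows that a set $E\subset G$ is stable iff the family of left translates of $\ch_E$ is stable.

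The inequality $\rk Y\ge r$ says that there is a complete binary tree of depth $r$, with inner nodes labelled by coordinates, such that the values prescribed along each branch are taken by some member of $Y$. By a theorem of Shelah, {\em $Y$ is stable iff its rank is finite} \cite[Lemma 6.7.9]{Ho}. If $\rk Y\le d$ then
\begin{equation}\label{sauer}
\text{$Y$ has at most $(n+1)^d$ restrictions to any $n$ coordinates.}
\end{equation}
Indeed, when $Y$ is split according to one coordinate, one part has rank less than $d$, and induction gives the bound $\sum_{i\le d}\binom ni$.

The necessity of stability in all our statements comes from the next lemma.

\begin{lem}\label{nec}
Let $V$ be super-reflexive, let $R>0$, and let $K_0,K_1$ be disjoint compact subsets of $\R^r$. There is a bound on those $n$ for which there exist $v_{j,l}\in V$ and $v^*_{i,l}\in V^*$ ($i,j\le n$, $l\le r$), of norm at most $R$, such that $(\langle v_{j,l},v^*_{i,l}\rangle)_{l\le r}$ lies in $K_1$ when $i\le j$ and in $K_0$ when $i>j$.
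\end{lem}

\begin{proof}
Otherwise there is such a configuration, with $i,j$ ranging over $\N$, in an ultrapower of $V$ and its dual. These spaces are reflexive. Let $w_l$ and $w_l^*$ be the weak limits along $\Ucal$ of $v_{j,l}$ and $v^*_{i,l}$. Both iterated limits of $(\langle v_{j,l},v^*_{i,l}\rangle)_{l}$ equal $(\langle w_l,w_l^*\rangle)_l$. But one of them lies in $K_1$ and the other in $K_0$.
\end{proof}

\section{A structure theorem for stable families}

A {\em cylinder} is a subset of $\{0,1\}^A$ obtained by prescribing finitely many coordinates. The next theorem is a Cantor-Bendixson analysis with uniform bounds. To get such bounds we have to enlarge the family.

\begin{thm}\label{str}
Let $Y\subset\{0,1\}^A$ be nonempty with $\rk Y\le d$. Put $m=d+1$ and $N=4(2m)^d$. There are closed sets
$$
Y_0\supset Y_1\supset\dots\supset Y_{d+1}=\emptyset
$$
in $\{0,1\}^A$, invariant under every permutation of $A$ which preserves $Y$, with the following properties.
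\begin{enumerate}
\item $Y\subset Y_0$ and $\rk Y_0\le d$.
\item Each $p\in Y_k\setminus Y_{k+1}$ is distinguished from all other points of $Y_k$ by a set of at most $m$ coordinates.
\item A cylinder which contains $N$ points of $Y_k$ meets $Y_{k+1}$.
\end{enumerate}
\end{thm}

\begin{proof}
1.\ By a {\em piece} of $p\in\{0,1\}^A$ we mean its restriction to a set of at most $m$ coordinates. Set
\begin{align*}
Y_0&=\{p\in\{0,1\}^A:\text{every piece of $p$ has an extension in $Y$}\},\\
Y_{k+1}&=\{p\in\{0,1\}^A:\text{every piece of $p$ has two extensions in $Y_k$}\},
\end{align*}
where ``two'' means at least two distinct ones. These sets are closed and invariant. Membership in $Y_k$ is a condition on pieces. Hence, if every piece of $p$ extends to a member of $Y_k$, then $p\in Y_k$. In particular $Y_{k+1}\subset Y_k$. Property (2) is immediate from the definition.

2.\ A branch of a tree of depth $d+1$ involves at most $m$ coordinates. So a tree showing that $\rk Y_0\ge d+1$ would show that $\rk Y\ge d+1$. This proves (1).

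3.\ We claim that if $p\in Y_k$ and $|F|\le m-k$, then $\{q\in Y_0:q|_F=p|_F\}$ has rank at least $k$. This is clear for $k=0$. If $p\in Y_{k+1}$ and $|F|\le m-k-1$, then $p|_F$ has two extensions in $Y_k$, which differ at some coordinate $a$. Applying the induction hypothesis to each of them, with the set $F\cup\{a\}$, proves the claim. Taking $k=m$ and $F=\emptyset$, and using (1), we get $Y_{d+1}=\emptyset$.

4.\ Let $Q$ be a set of $N$ points of $Y_k$ in a cylinder. Call $R\subset Q$ {\em good} if $|R|\ge4$ and, for every coordinate $a$, one of the two values is taken at $a$ by fewer than $|R|/2m$ members of $R$.

Suppose there is no good set. Then each $R\subset Q$ with $|R|\ge4$ is split by some coordinate into two parts of size at least $|R|/2m$. By induction on $r\ge1$, $|R|\ge4(2m)^{r-1}$ implies $\rk R\ge r$. Hence $\rk Q\ge d+1$, which contradicts (1).

So let $R$ be good, and let $p(a)$ be the value taken at $a$ by the majority of $R$. Then $p$ lies in the given cylinder. Each piece of $p$ is extended by at least $|R|-m|R|/2m\ge2$ members of $R$. Therefore $p\in Y_{k+1}$.
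\end{proof}

\section{A uniformly convex space for every stable family}

Let a group $G$ act on $A$. It then acts on $\{0,1\}^A$ by $(gp)(a)=p(g^{-1}a)$, and on functions on invariant subsets by $(gx)(p)=x(g^{-1}p)$. Fix a nonempty stable $G$-invariant family $Y$, and let $d,m,N$ and $Y_k$ be as in Theorem \ref{str}.

Let $D_k$ be the space of functions on $Y_k$ which depend on finitely many coordinates; thus $D_{d+1}=\{0\}$. It contains the functions $x_a(p)=p(a)$, and $gx_a=x_{ga}$. For $x\in D_k$ let $\sig_n(x)$ be the uniform distance from $x$ to the set of functions which depend on at most $n$ coordinates. For $0<s\le1$ put
$$
[x]_s=\max\Big\{\|x\|_\infty,\ \sup_{n\ge1}n^s\sig_n(x)\Big\}.
$$
This quantity is $G$-invariant and nondecreasing in $s$, and $[x_a]_s\le1$. Since $\sig_{2n}(x+y)\le\sig_n(x)+\sig_n(y)$, we have $[x+y]_s\le3([x]_s+[y]_s)$.

Let $Z_k$ be the kernel of the restriction map $\rho:D_k\to D_{k+1}$. By Theorem \ref{str}(2) and (3), $Z_k$ is exactly the space of finitely supported functions on $Y_k\setminus Y_{k+1}$. We write $\|z\|_r$ for the norm of $\ell_r(Y_k\setminus Y_{k+1})$. In this section the constants implied by $\lesssim$ do not depend on the functions involved, on $a\in A$, or on $g\in G$.

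\begin{lem}\label{est}
Let $0\le k\le d$, $0<s\le1$, $r\ge2$ and $r>d/s$.
\begin{enumerate}
\item For $z\in Z_k$ we have $[z]_{1/r}\lesssim\|z\|_r\lesssim[z]_s$.
\item Every $y\in D_{k+1}$ has an extension $\tilde y\in D_k$ with $[\tilde y]_s\lesssim[y]_s$.
\end{enumerate}
\end{lem}

\begin{proof}
1.\ Keep the $n\ge0$ values of $z$ of largest modulus and replace the others by $0$. By Theorem \ref{str}(2) the resulting function depends on at most $mn$ coordinates. It differs from $z$ by at most $(n+1)^{-1/r}\|z\|_r$. This gives the first inequality.

For the second assume $[z]_s=1$. Given $j\ge0$, put $t=2\cdot2^{-js}$ and choose $w$, depending on a set $F$ of at most $2^j$ coordinates, with $\|z-w\|_\infty\le t$. Suppose $|z(p)|>2t$. Then $|w|>t$ at every point of $Y_k$ in the cylinder determined by $p|_F$, so $z$ does not vanish at any such point. This cylinder therefore misses $Y_{k+1}$, and so it contains fewer than $N$ points of $Y_k$. By (\ref{sauer}),
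$$
\#\{p:|z(p)|>4\cdot2^{-js}\}\le N(2^j+1)^d.
$$
As $\|z\|_\infty\le1$, it follows that
$$
\|z\|_r^r\le\sum_{j\ge1}N(2^j+1)^d\,(4\cdot2^{-(j-1)s})^r,
$$
and the series converges because $sr>d$.

2.\ Assume $[y]_s=1$. For $j\ge0$ choose $y_j\in D_{k+1}$, depending on a set $F_j$ of at most $2^j$ coordinates, with $\|y-y_j\|_\infty\le2\cdot2^{-js}$ and with $y_j=y$ for large $j$. Put $y_{-1}=0$ and $F_{-1}=\emptyset$. The function $y_j-y_{j-1}$ depends on $F_j\cup F_{j-1}$ and is bounded by $6\cdot2^{-js}$. Extend it to a function $w_j\in D_k$ of the same coordinates, giving it the value $0$ on the patterns which do not occur in $Y_{k+1}$.

The finite sum $\tilde y=\sum_jw_j$ extends $y$, and $\|\tilde y\|_\infty\lesssim1$. The partial sum $w_0+\dots+w_j$ depends on fewer than $2^{j+1}$ coordinates, and its distance from $\tilde y$ is $\lesssim2^{-js}$. Hence $[\tilde y]_s\lesssim1$.
\end{proof}

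\begin{thm}\label{main1}
Let a group $G$ act on a set $A$ and let $Y\subset\{0,1\}^A$ be a stable $G$-invariant family. There are a uniformly convex Banach space $V$, an action of $G$ on $V$ by linear isometries, and bounded equivariant maps $a\mapsto x_a\in V$ and $p\mapsto\del_p\in V^*$, such that
$$
p(a)=\langle x_a,\del_p\rangle\qquad(a\in A,\ p\in Y).
$$
The map $p\mapsto\del_p$ is weakly continuous. If $G$ is a topological group and the stabilizers of the points of $A$ are open, then the action on $V$ is strongly continuous.
\end{thm}

\begin{proof}
1.\ We may assume $Y\neq\emptyset$. By downward induction on $k$ we construct a $G$-invariant uniformly convex norm $\|\cdot\|_{(k)}$ on $D_k$ such that, for some $s=s_k\in(0,1]$,
\begin{equation}\label{ind}
\|x_a\|_{(k)}\lesssim1\quad(a\in A),\qquad [x]_s\lesssim\|x\|_{(k)}\quad(x\in D_k).
\end{equation}
For $k=d+1$ there is nothing to do. Suppose $\|\cdot\|_{(k+1)}$ and $s=s_{k+1}$ are given, and fix $r\ge2$ with $r>d/s$.

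2.\ Apply Lemma \ref{est}(2) to one vector on each line through the origin. This gives a homogeneous map $\Om:D_{k+1}\to D_k$, in general not additive, with
$$
\rho\,\Om y=y,\qquad[\Om y]_s\lesssim\|y\|_{(k+1)}.
$$
The three functions $\Om(y+y')-\Om y-\Om y'$, $g\Om y-\Om gy$ and $x_a-\Om\rho x_a$ belong to $Z_k$. By Lemma \ref{est}(1) their $\ell_r$-norms are controlled by $[\cdot]_s$. Hence
\begin{align}
\|\Om(y+y')-\Om y-\Om y'\|_r&\lesssim\|y\|_{(k+1)}+\|y'\|_{(k+1)},\label{q1}\\
\|g\Om y-\Om gy\|_r&\lesssim\|y\|_{(k+1)},\label{q2}\\
\|x_a-\Om\rho x_a\|_r&\lesssim1.\label{q3}
\end{align}

3.\ For $x\in D_k$ define
$$
q(x)=\|\rho x\|_{(k+1)}+\|x-\Om\rho x\|_r.
$$
By (\ref{q1}), $q$ is a quasi-norm. By (\ref{q2}), $q(gx)\lesssim q(x)$. By (\ref{q3}), $q(x_a)\lesssim1$. With $s_k=\min\{s,1/r\}$, Lemma \ref{est}(1) also gives
$$
[x]_{s_k}\le3\big([\Om\rho x]_s+[x-\Om\rho x]_{1/r}\big)\lesssim q(x).
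$$

4.\ On $Z_k$ the quasi-norm $q$ equals $\|\cdot\|_r$. The quotient quasi-norm on $D_k/Z_k=D_{k+1}$ is $\|\cdot\|_{(k+1)}$. So the completion of $(D_k,q)$ has a closed subspace isomorphic to $\ell_r(Y_k\setminus Y_{k+1})$, and the quotient by this subspace is isomorphic to the completion of $D_{k+1}$. By Theorem \ref{SR}(2) it is isomorphic to a super-reflexive Banach space. The group $G$ acts on it by uniformly bounded operators. By Theorem \ref{SR}(3), $q$ is equivalent to a $G$-invariant uniformly convex norm $\|\cdot\|_{(k)}$, and Step 3 gives (\ref{ind}). This completes the induction.

5.\ Let $V$ be the completion of $D_0$. By (\ref{ind}) the vectors $x_a$ and the evaluations $\del_p(x)=x(p)$ are uniformly bounded. The dense subspace $D_0$ consists of continuous functions and $V$ is reflexive, so $p\mapsto\del_p$ is weakly continuous. If the points of $A$ have open stabilizers then so do the vectors of $D_0$, and the action is strongly continuous.
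\end{proof}

\begin{cor}\label{cohen}
For a subset $E$ of a discrete group $G$ the following are equivalent.
\begin{enumerate}
\item $E$ is stable.
\item $\ch_E$ is a coefficient of an isometric representation of $G$ on a uniformly convex space.
\item $\ch_E\in SR(G)$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1), and apply Theorem \ref{main1} to $A=G$ and the orbit $Y$ of $\ch_E$. Then $\ch_E(g)=\langle gx_e,\del_{\ch_E}\rangle$, where $e$ is the identity. This proves (2), and (2) implies (3).

Assume (3). Then $\ch_E$ is within $1/3$ of $Q(\phi_1,\dots,\phi_r)$, where $Q$ is a polynomial and $\phi_l(g)=\langle\pi(g)v_l,v_l^*\rangle$. By taking a direct sum we may use a single representation $\pi$ on a super-reflexive space. Let $K_0$ and $K_1$ be the parts of a large cube in $\R^r$ where $Q\le1/3$ and $Q\ge2/3$. If $a_ib_j\in E\iff i\le j$, then Lemma \ref{nec} applies to $\pi(b_j)v_l$ and $\pi(a_i)^*v_l^*$. So $E$ is stable.
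\end{proof}

\begin{cor}\label{subshift}
A subshift $X\subset\{0,1\}^\Z$ is representable on a uniformly convex Banach space iff it is stable.
\end{cor}

\begin{proof}
If $X$ is stable, the map $p\mapsto\del_p$ embeds it equivariantly as a weakly compact subset of $V^*$. By Theorem \ref{SR}, $V^*$ has an equivalent invariant uniformly convex norm.

Conversely, suppose $X$ sits as a weakly compact set in a uniformly convex space, with the shift acting as an isometry $U$. The sets $\{p:p(0)=0\}$ and $\{p:p(0)=1\}$ are disjoint and weakly compact. By compactness there are functionals $v_1^*,\dots,v_r^*$ which together map them onto disjoint compact sets $K_0,K_1\subset\R^r$. Given a ladder $(a_i,p_j)$, apply Lemma \ref{nec} to the vectors $p_j$ and the functionals $(U^{a_i})^*v_l^*$.
\end{proof}

Recall that $E\subset\Z$ is a {\em Sidon set} if every bounded function on $E$ extends to a coefficient of a unitary representation. Large sumsets are a classical obstruction to this (see \cite{Ch}). For uniformly convex spaces they are the only one.

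\begin{cor}\label{sidon}
For $E\subset\Z$ the following are equivalent.
\begin{enumerate}
\item Every bounded function on $E$ extends to a coefficient of a representation of $\Z$ on a uniformly convex space.
\item For some $n$, $E$ contains no set $B+C$ with $|B|=|C|=n$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (2). Let $A$ be the set of pairs $(a,D)$ with $a\in\Z$ and $D\subset E$, with $\Z$ acting on the first entry. For $b\in\Z$ and $D\subset E$ let $p_{b,D}$ be the indicator of $\{(a,D):a+b\in D\}$. In a ladder in the family $\{p_{b,D}\}$ only one set $D$ can occur. So a ladder of length $2n$ gives distinct $a_1,\dots,a_n$ and distinct $b_{n+1},\dots,b_{2n}$ with all $a_i+b_j\in E$. The family is therefore stable.

By Theorem \ref{main1} all the functions $\ch_D$ are coefficients of one representation on a uniformly convex space $V$, with uniformly bounded vectors and functionals. A function $E\to[0,1]$ has the form $\sum_{j\ge1}2^{-j}\ch_{D_j}$, and this is a coefficient of $\ell_2(V)$. Taking linear combinations and using Theorem \ref{SR} we get (1).

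If (2) fails, we can choose inductively integers $b^n_i,c^n_j$ ($i,j\le n$, $n\ge1$) such that all the sums $b^n_i+c^n_j$ lie in $E$ and are distinct. Give such a sum the value $1$ if $i\le j$ and $0$ otherwise. By Lemma \ref{nec} no coefficient of a uniformly convex space takes these values.
\end{proof}

For example, the greedy algorithm gives a set $E$ in which the sum of two elements determines the unordered pair, and which has at least $cn^{1/3}$ elements in $[1,n]$. All its subsets are stable. It is not a Sidon set, since Sidon sets have $O(\log n)$ elements in $[1,n]$. By \cite[Theorem 5.7.4]{Ru2} the indicator of one of its subsets lies in $SR(\Z)\setminus H(\Z)$.

\begin{cor}\label{oligo}
If $G$ is the automorphism group of a countable $\aleph_0$-categorical structure $M$, then $SR(G)=WAP(G)$.
\end{cor}

\begin{proof}
Ben Yaacov and Tsankov \cite{BT} proved that $WAP(G)$ is the closed algebra generated by the $\{0,1\}$-valued functions $g\mapsto\varphi(ga,b)$, where $\varphi$ is a stable formula and $a,b$ are finite tuples from $M$. Apply Theorem \ref{main1} to the set $A$ of tuples of the length of $a$ and the family of all the functions $\varphi(\cdot,b')$. The stabilizers of tuples are open, so each generator is a coefficient of a continuous representation on a uniformly convex space.
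\end{proof}

\section{Polish monothetic groups which are built from trees}

A {\em tree} is a nonempty set $T$ of finite sequences of natural numbers, called {\em nodes}, which is closed under taking initial segments. We write $s\subset t$ if $s$ is an initial segment of $t$, and $|t|$ for the length of $t$. A tree is {\em well-founded} if it has no infinite branch. The trees form a compact metrizable space, in which the set of well-founded trees is not analytic \cite[Theorem 27.1]{Ke}.

A {\em vertex} is a pair $v=(t,\sig)$, where $t$ is a finite sequence of natural numbers and $\sig:\{0,\dots,|t|-1\}\to\{0,1\}$. Let $W$ be the countable set of all vertices. For $k\ge2$ and $b\in\{0,1\}$, a {\em $k$-chain of colour $b$ in $T$} is a sequence $C=(v_1,\dots,v_k)$ of vertices $v_i=(t_i,\sig_i)$ with
$$
t_1\subsetneq\dots\subsetneq t_k\in T,\qquad\sig_j(|t_i|)=b\quad\text{for all }i<j.
$$
This is the familiar coding of cliques and independent sets of the random graph by passing numbers. Any two entries of a chain determine its colour. Hence
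\begin{equation}\label{one}
\text{two $k$-chains of different colours agree in at most one position.}
\end{equation}

Fix a sequence $(g_j)_{j\ge1}$ in which every integer occurs infinitely often, and put $k_j=36j^2$. Let $\La_j$ be the free abelian group with basis $\xi_j$ and $e_{j,i,v}$ ($1\le i\le k_j$, $v\in W$), and let $\La=\bigoplus_j\La_j$.

List all the elements $e_{j,i,v}$ as $e_1,e_2,\dots$, with $e_h\in\La_{j(h)}$. Choose positive integers $a_n$ with
\begin{equation}\label{lac}
a_n>\sum_{h<n}6j(h)a_h+\sum_{h\le n}6j(h)|g_{j(h)}|.
\end{equation}
Define a homomorphism $\theta:\La\to\Z$ by $\theta(e_n)=a_n$ and $\theta(\xi_j)=-g_j$.

Now let $T$ be a tree. For a $k_j$-chain $C$ of colour $b$ in $T$ put
$$
\ga_j(C)=b\,\xi_j+\sum_{i=1}^{k_j}e_{j,i,v_i}.
$$
For $y\in\La_j$ let $\lambda_j(y)\in\{0,1,\dots,\infty\}$ be the least number of terms $\pm\ga_j(C)$ whose sum is $y$. For $y=(y_j)\in\La$ and $n\in\Z$ set
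$$
|y|=\sum_j\frac{\lambda_j(y_j)}{j},\qquad
\|n\|_T=\min\big\{1,\ \inf\{|y|:\theta(y)=n\}\big\}.
$$
Both functions are symmetric and subadditive.

\begin{lem}\label{disc}
If $\theta(y)=0$ and $|y|\le6$ then $y=0$. Consequently
\begin{equation}\label{loc}
|y|\le3\ \Longrightarrow\ \|\theta(y)\|_T=\min\{1,|y|\},
\end{equation}
and $\|n\|_T>0$ for $n\ne0$.
\end{lem}

\begin{proof}
1.\ Write $y_j$ as a sum of at most $6j$ terms $\pm\ga_j(C)$. All coefficients of $y_j$ then have modulus at most $6j$. Among these terms there are fewer than $k_j$ pairs of different colours. By (\ref{one}) there is a position $i$ in which no chain of colour $1$ in the sum agrees with a chain of colour $0$ in the sum. Add up the coefficients in $y_j$ of the elements $e_{j,i,v}$, over the vertices $v$ which occur in position $i$ in the chains of colour $1$. The result is the coefficient of $\xi_j$. Thus if $y_j\ne0$ then some $e_{j,i,v}$ occurs in $y_j$.

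2.\ Suppose $y\ne0$, and let $e_n$ be the last element of our list which occurs in $y$. By Step 1, every $j$ with $y_j\ne0$ equals $j(h)$ for some $h\le n$. Now (\ref{lac}) shows that $\theta(y)\ne0$.

3.\ If $|y|\le3$, it follows that every other preimage $y'$ of $\theta(y)$ has $|y'|>3$. This gives (\ref{loc}). If $n\ne0$ and $\|n\|_T<1$, then $n=\theta(y)$ with $0<|y|<1$, and so $\|n\|_T=|y|>0$.
\end{proof}

Let $P_T$ be the completion of $\Z$ in the invariant metric $\|n-n'\|_T$. It is a Polish monothetic group which contains $\Z$.

\begin{thm}\label{refl}
If $T$ is well-founded then $\|\cdot\|_T\in WAP(P_T)$ and $P_T$ is reflexively-representable.
\end{thm}

\begin{proof}
1.\ Fix $j$ and write $\lambda=\lambda_j$. Let $u_m,w_n\in\La_j$ satisfy $\lambda(u_m),\lambda(w_n)\le R$. We first show that the two iterated limits of $\lambda(u_m+w_n)$ agree.

Say that $y\in\La_j$ {\em meets} a set of nodes if some $e_{j,i,(t,\sig)}$ with $t$ in this set occurs in $y$. Each $u_m$ meets boundedly many nodes. List them as $t^1_m,\dots,t^L_m$, padding with the empty node if necessary. For each $l$, the nodes $s$ such that $s\subset t^l_m$ for most $m$ are linearly ordered, so there are finitely many of them. Let $B$ consist of all these nodes, together with those obtained in the same way from $(w_n)$. Then $B$ is a finite subtree of $T$.

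The set $T\setminus B$ is the disjoint union of the {\em cones} $\{t\in T:r\subset t\}$, where $r$ is a minimal node of $T\setminus B$. By the definition of $B$, a given cone is missed by $u_m$ for most $m$ and by $w_n$ for most $n$. So, in computing either iterated limit, we need only consider pairs $(m,n)$ for which no cone is met by both $u_m$ and $w_n$.

2.\ Let $F$ be the finite set of those $y\in\La_j$ which meet no node outside $B$ and have coefficients of modulus at most $3R$. For a pair $(m,n)$ as above we claim that
\begin{equation}\label{split}
\lambda(u_m+w_n)=\min_{y\in F}\big(\lambda(u_m+y)+\lambda(w_n-y)\big).
\end{equation}
The inequality $\le$ is subadditivity. For the other, take a shortest expression of $u_m+w_n$ as a sum of terms $\pm\ga_j(C)$. It has at most $2R$ terms, and each term meets at most one cone. Let $u'$ be the sum of the terms which meet a cone met by $u_m$. On these cones $u'$ agrees with $u_m+w_n$, hence with $u_m$. On the other cones both $u'$ and $u_m$ vanish. So $y=u'-u_m$ is in $F$, and the remaining terms add up to $w_n-y$. This proves (\ref{split}).

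It follows that both iterated limits equal
$$
\min_{y\in F}\big(\lim_m\lambda(u_m+y)+\lim_n\lambda(w_n-y)\big),
$$
where the limits are taken in $[0,\infty]$.

3.\ Next let $u_m,w_n\in\La$ with $|u_m|,|w_n|\le2$. We argue as for $\ell_1$-sums of stable Banach spaces \cite{KM}. Write $|y|_j=\lambda_j(y_j)/j$ and
$$
\Delta_j(m,n)=|u_m|_j+|w_n|_j-|u_m+w_n|_j.
$$
Then $0\le\Delta_j(m,n)\le2\min\{|u_m|_j,|w_n|_j\}$. For fixed $m$ only finitely many $j$ contribute. Moreover $\lim_n\Delta_j(m,n)\le2\lim_n|w_n|_j$, and this bound is summable in $j$ and independent of $m$. Hence
$$
\lim_m\lim_n\sum_j\Delta_j(m,n)=\sum_j\lim_m\lim_n\Delta_j(m,n),
$$
and likewise in the other order. Since $|u_m+w_n|=|u_m|+|w_n|-\sum_j\Delta_j(m,n)$, Steps 1 and 2 show that the two iterated limits of $|u_m+w_n|$ agree.

4.\ Finally let $p_m,q_n\in\Z$. If both iterated limits of $\|p_m+q_n\|_T$ equal $1$ they agree. So by symmetry assume $\lim_m\lim_n\|p_m+q_n\|_T<1$. Choose $m_0$ with $\lim_n\|p_{m_0}+q_n\|_T<1$, and replace $p_m$ and $q_n$ by $p_m-p_{m_0}$ and $q_n+p_{m_0}$.

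For most $n$ we now have $q_n=\theta(w_n)$ with $|w_n|<1$. For most $m$ there is such an $n$ with $\|p_m+q_n\|_T<1$, whence $p_m=\theta(u_m)$ with $|u_m|<2$. By (\ref{loc}), $\|p_m+q_n\|_T=\min\{1,|u_m+w_n|\}$ for these indices. By Step 3 the iterated limits agree.

As $\Z$ is dense in $P_T$ and the norm is uniformly continuous, the same holds for sequences in $P_T$. Thus $\|\cdot\|_T\in WAP(P_T)$. Its translates separate points from closed sets, and Proposition \ref{DLC}(2) applies.
\end{proof}

\section{A recurrent WAP function which is not in $SR(\Z)$}

Given a map $\alpha:\{1,\dots,k\}\times W\to\Z$ and a $k$-chain $C$, put $\alpha(C)=\sum_i\alpha(i,v_i)$. We say that $\phi\in\ell_\infty(\Z)$ {\em separates} the tree $T$ if there are $k\ge2$, $\alpha$ and $\del>0$ such that
\begin{equation}\label{sep}
|\phi(\alpha(C_0))-\phi(\alpha(C_1))|\ge\del
\end{equation}
for all $k$-chains $C_0,C_1$ in $T$ of colours $0$ and $1$ respectively. We write $\osc f=\sup f-\inf f$.

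\begin{lem}\label{far}
If $\phi$ does not separate $T$, then $\|f|_\Z-\phi\|_\infty\ge\frac12\osc f$ for every bounded uniformly continuous function $f$ on $P_T$.
\end{lem}

\begin{proof}
Let $p,q\in\Z$ and $\del>0$. Choose $j$ with $g_j=q-p$, so large that $f$ varies by at most $\del$ over distances at most $1/j$. Put $\alpha(1,v)=p+\theta(e_{j,1,v})$, and $\alpha(i,v)=\theta(e_{j,i,v})$ for $1<i\le k_j$. There are $k_j$-chains $C_0,C_1$ of colours $0,1$ for which (\ref{sep}) fails. Now
$$
\alpha(C_0)-p=\theta(\ga_j(C_0)),\qquad\alpha(C_1)-q=\theta(\ga_j(C_1)),
$$
and both of these have norm at most $1/j$. Hence $|f(p)-f(q)|\le2\|f|_\Z-\phi\|_\infty+3\del$.
\end{proof}

\begin{lem}\label{ill}
A tame function does not separate a tree with an infinite branch.
\end{lem}

\begin{proof}
1.\ Let $\phi$ be tame, let $z$ be an infinite branch of $T$, and let $k$ and $\alpha$ be given. For $i=1,\dots,k$ we choose an infinite set $N_i$ of natural numbers congruent to $i$ modulo $k$, and a partition $N_i=N_i^0\cup N_i^1$ into infinite sets.

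Suppose this is done for $h<i$. Let $\tau_i$ be the indicator of $\bigcup_{h<i}N_h^1$, and put
$$
v_i(n)=(z|_n,\tau_i|_n),\qquad\alpha_i(n)=\alpha(i,v_i(n)),
$$
where $|_n$ denotes restriction to $\{0,\dots,n-1\}$. By tameness we can choose $N_i$ so that the sequence $(S^{\alpha_i(n)}\phi)_{n\in N_i}$ is weakly Cauchy. Partition it arbitrarily into two infinite sets.

If $n_1<\dots<n_k$ and $n_i\in N_i^b$ for all $i$, then $\tau_j(n_i)=b$ for $i<j$. So $(v_1(n_1),\dots,v_k(n_k))$ is a chain of colour $b$ in $T$.

2.\ For free ultrafilters $\Ucal_i$ on $N_i$ consider
$$
L=\lim_{n_1\to\Ucal_1}\cdots\lim_{n_k\to\Ucal_k}\phi\big(\alpha_1(n_1)+\dots+\alpha_k(n_k)\big).
$$
Fix $i$ and $n_1,\dots,n_{i-1}$. The limits over $n_{i+1},\dots,n_k$ amount to evaluating at $S^{\alpha_i(n_i)}\phi$ a bounded linear functional on $\ell_\infty(\Z)$ which does not depend on $n_i$. The resulting sequence converges as $n_i\to\infty$ in $N_i$. So $L$ is unchanged when $\Ucal_i$ is replaced by another free ultrafilter. Thus $L$ does not depend on any of the $\Ucal_i$.

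Choosing $\Ucal_i\ni N_i^b$ for all $i$, we see that $L$ lies in the closure of the set of values $\phi(\alpha(C))$ on chains of colour $b$. This is true for both colours, so (\ref{sep}) cannot hold for all $C_0,C_1$.
\end{proof}

\begin{thm}\label{main2}
Let $\Phi$ be a set of tame functions which is analytic as a subset of $\R^\Z$. There is a well-founded tree $T$ for which $P_T$ is a non-discrete, reflexively-representable Polish monothetic group with the following property. For every bounded uniformly continuous $f$ on $P_T$ and every $\phi$ in the $\Z$-algebra generated by $\Phi$,
$$
\|f|_\Z-\phi\|_\infty\ge\tfrac12\osc f.
$$
\end{thm}

\begin{proof}
Let $\Psi$ be the set of all polynomials in shifts of members of $\Phi\cup\{0\}$. It is analytic, consists of tame functions, and is norm dense in the $\Z$-algebra generated by $\Phi$.

For fixed $k$ and rational $\del>0$, the set of triples $(T,\phi,\alpha)$ such that (\ref{sep}) holds for all chains $C_0,C_1$ in $T$ of colours $0,1$ is closed. Hence the set of trees which are separated by some member of $\Psi$ is analytic. By Lemma \ref{ill} all these trees are well-founded. The set of all well-founded trees is not analytic, so some well-founded $T$ is separated by no member of $\Psi$.

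Theorem \ref{refl} and Lemma \ref{far} apply to this $T$. Also $T$ contains $k$-chains for every $k$, since otherwise it would be separated vacuously. By (\ref{loc}), $\|\theta(\ga_j(C))\|_T=1/j$, so $P_T$ is not discrete.
\end{proof}

\begin{lem}\label{anal}
Let $V$ be a separable Banach space which does not contain $\ell_1$. There is an analytic set $\Phi$ of tame functions which contains all coefficients of representations of $\Z$ on $V$ and on B-convex spaces.
\end{lem}

\begin{proof}
Let $\Phi_1$ be the set of $\phi$ for which there is a bounded sequence $(v_m)_{m\in\Z}$ in $V$ with
$$
\Big\|\sum_mc_mS^m\phi\Big\|_\infty\le\Big\|\sum_mc_mv_m\Big\|
$$
for all finitely supported $(c_m)$. It is the projection of an $F_\sig$ subset of $\R^\Z\times V^\Z$, so it is analytic. The map $v_m\mapsto S^m\phi$ extends to a bounded operator on the closed span of the $v_m$, so Rosenthal's theorem shows that $\phi$ is tame. A coefficient $\phi(n)=\langle\pi(n)v,v^*\rangle$ is in $\Phi_1$: take $v_m=c\,\pi(m)v$ with $c=\|v^*\|\sup_n\|\pi(n)\|$.

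Let $\Phi_2$ be the set of bounded $\phi$ such that, for every rational $\ep>0$, there is an $n$ for which any $n$ shifts of $\phi$ have a signed sum of norm at most $\ep n$. This is a Borel set, and it contains the coefficients of B-convex spaces. No sequence of shifts of such a $\phi$ is equivalent to the basis of $\ell_1$, so $\phi$ is tame. Take $\Phi=\Phi_1\cup\Phi_2$.
\end{proof}

In the next two corollaries $V$ is as in Lemma \ref{anal}, and $T$ is the tree which Theorem \ref{main2} provides for the set $\Phi$ of that lemma.

\begin{cor}\label{group}
The reflexively-representable Polish monothetic group $P_T$ has no nontrivial representation on $V$ or on any B-convex space. In particular it has none on a uniformly convex space.
\end{cor}

\begin{proof}
A coefficient $f$ of such a representation is bounded and uniformly continuous, and $f|_\Z\in\Phi$. Hence $\osc f=0$.
\end{proof}

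Some restriction on $V$ is needed here. Every Polish group embeds in the homeomorphism group of the Hilbert cube $Q$ \cite{Us}, and hence in the isometry group of $C(Q)$.

\begin{cor}\label{rec}
There is a recurrent function $f\in WAP(\Z)$, with values in $[0,1]$, whose distance from $SR(\Z)$ is $1/2$. Moreover, no nontrivial factor of the orbit closure of $f$ in $[0,1]^\Z$ is a factor of a system representable on $V$ or on a B-convex space.
\end{cor}

\begin{proof}
Let $f(n)=\|n\|_T$. It is weakly almost periodic by Theorem \ref{refl}, and recurrent because $P_T$ is not discrete. We have $f(0)=0$ and $f(\theta(\ga_1(C)))=1$, so $\osc f=1$. The $\Z$-algebra generated by $\Phi$ contains $SR(\Z)$. So the distance is at least $1/2$, and the constant $1/2$ attains it.

Let $Y$ be a common factor as in the statement and let $y\in Y$ be the image of $f$. For $F\in C(Y)$ consider the values of $F$ along the orbit of $y$. This function on $\Z$ lies in the $\Z$-algebra generated by $f$, so it extends to a uniformly continuous function on $P_T$. Lifting $y$ to the representable system and using the Stone-Weierstrass theorem, we see that it also lies in the $\Z$-algebra generated by $\Phi$. It is therefore constant. The orbit of $y$ is dense, so $Y$ is a point.
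\end{proof}

\begin{cor}\label{univ}
For every reflexively-representable Polish group $G$ there is a nontrivial reflexively-representable Polish monothetic group which has no nontrivial continuous homomorphism into $G$.
\end{cor}

\begin{proof}
Embed $G$ in the isometry group of a reflexive space. As $G$ is second countable, the orbit maps of countably many vectors generate its topology. Their orbits span a separable reflexive space $V$ on which $G$ acts faithfully. Apply Corollary \ref{group} to $V$.
\end{proof}

\begin{cor}\label{borel}
The set of those group norms $\Z\to[0,1]$ whose completion is reflexively-representable is not an analytic subset of $[0,1]^\Z$. In particular it is not Borel.
\end{cor}

\begin{proof}
The map $T\mapsto\|\cdot\|_T$ is Borel, because $\theta$ does not depend on $T$ and so $\{T:\|n\|_T<r\}$ is open. If $T$ is well-founded then $P_T$ is reflexively-representable. If it is not, Lemmas \ref{far} and \ref{ill} show that every coefficient of $P_T$ on a reflexive space is constant, since its restriction to $\Z$ is tame. The preimage of our set is thus the set of well-founded trees.
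\end{proof}

\section{Some open problems}

\begin{prob}
Corollary \ref{cohen} identifies the idempotents of $SR(\Z)$. Its proof uses the fact that the functions take only two values, and we have no intrinsic description of the whole algebra. Is there one? Such a description would have to cover the recurrent functions, which behave very differently from indicator functions.
\end{prob}

\begin{prob}
Which stable sets $E\subset\Z$ have an indicator function which is a coefficient of a UMD space? The spaces of Theorem \ref{main1} are iterated twisted sums of $\ell_r$-spaces, and their construction gives no information on this point.
\end{prob}

\begin{prob}
Is there a nontrivial reflexively-representable Polish monothetic group with no nontrivial representation on any Banach space of finite cotype? Coefficients of such spaces need not be tame, so Theorem \ref{main2} does not apply.
\end{prob}

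\end{document}
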